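\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[plain]{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathds{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\numberwithin{equation}{section}

\title{\textsc{Hoeffding's comparison theorem\\ for permutation statistics of every order.}}
\author{Claude}
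\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-30pt}
\begin{small}{\bf Abstract:}~The critical value of a permutation test is a quantile of a function of a random permutation, and the sharp inequalities for $U$-statistics of independent variables do not apply to it. We prove that they can be transferred. A degenerate permutation statistic of any order $k$, with values in any vector space, is dominated for all even convex functions by a multiple of the same statistic computed on a sample drawn with replacement. The best multiple is at most $C^k$ for every sample size $n$, and it converges to $(e/(e-1))^k$ as $n$ grows. A similar comparison holds for the Hoeffding components of an arbitrary function on the symmetric group, and it can be reversed in $L_p$ for $1<p<\infty$. We deduce permutation versions of the inequalities of Gin\'e, Lata{\l}a and Zinn and of Adamczak, and a version of Bourgain's theorem on the $L_p$-boundedness of Hoeffding projections. As an application, we bound the uniform separation rate of the permuted aggregated HSIC test of Albert, Laurent, Marrel and Meynaoui over Sobolev and anisotropic Nikol'skii-Besov balls of every regularity. The cost of adaptation in this bound is $\sqrt{\log\log n}$ instead of $\log\log n$.
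\end{small}

\section{Introduction to permutation statistics}

Let $\pi$ be a uniform random permutation of $\{1,\ldots,n\}$. Many statistics used in nonparametric testing and in randomized experiments have the form
\begin{equation}\label{eq:intro}
\sum_{i_1,\ldots,i_k\ \mathrm{distinct}} h\big(i_1,\ldots,i_k\,;\,\pi(i_1),\ldots,\pi(i_k)\big).
\end{equation}
For the simplest of them, the sum of a sample drawn without replacement, Hoeffding \cite{Hoeffding} proved that drawing with replacement increases the expectation of every convex function. Moment and Chernoff bounds for independent sums therefore apply with no further work.

For general arrays $h$, inequalities have instead been proved one at a time. The order $k=1$ is well understood. Comparisons of norms go back to \cite{KwapienSchutt}, Bernstein and Bennett inequalities are obtained in \cite{Chatterjee,BDR,Albert,Polaczyk}, and matrix versions in \cite{Mackey,ChengBarber}. Less is known for $k\geq 2$. Multilinear forms are treated in \cite{SambaleSinulis} by log-Sobolev inequalities, and \cite{Dubail} extends the inequality of \cite{Chatterjee} to polynomials of low degree. For $k=2$, exponential bounds are obtained by symmetrization in \cite{KBW}, and by decoupling and randomization in \cite{Zou}, which is the work closest to ours. For general double-indexed statistics, these last bounds contain a maximum over all permutations. For independent variables, by contrast, the inequalities of \cite{GLZ,Adamczak} describe each regime of deviation by an explicit norm of the kernel, and a large theory covers suprema and Banach spaces \cite{dlPG}.

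In another direction, \cite{FKLM,KeevashLifshitz} couple the symmetric group with a product space. They obtain hypercontractive inequalities for the Markov operators induced by the coupling, together with lower bounds on the eigenvalues of these operators. Here we compare the statistic \eqref{eq:intro} itself with its independent version, in all norms at once.

\subsection{Permutation tests of independence}

Our starting point is the work of Albert, Laurent, Marrel and Meynaoui \cite{ALMM}, who aggregate tests of independence based on the Hilbert-Schmidt Independence Criterion (HSIC). They prove adaptivity for a theoretical test whose quantiles depend on the unknown marginals. The test used in practice is calibrated by permutation, and they compare the two by simulation.

Aggregation requires quantiles at small levels $\alpha$, so the dependence on $\alpha$ matters. Minimax rates for permutation tests of independence are proved in \cite{BKS,KBW}. For the HSIC, the bound of \cite{KBW} grows like $\alpha^{-1/2}$. A bound in $\log(1/\alpha)$ is proved in \cite{Schrab} for the wild bootstrap, and for permutations under a lower bound on the Sobolev regularity. Our comparison gives the Gaussian dependence $\sqrt{\log(1/\alpha)}$ in the range needed for aggregation, with no restriction on the regularity.

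\subsection{Mathematical framework and notation}\label{sect:notation}

We write $[n]=\{1,\ldots,n\}$. Let $I_k$ be the set of $k$-tuples of distinct elements of $[n]$, and $(n)_k=n(n-1)\cdots(n-k+1)$ its cardinality. The permutation $\pi$ is uniform on the symmetric group $\Sym_n$, and $\xi=(\xi(1),\ldots,\xi(n))$ has independent uniform coordinates in $[n]$. For a map $x:[n]\to[n]$, a tuple $i$ and $\sigma$ in $\Sym_k$, we set $x(i)=(x(i_1),\ldots,x(i_k))$ and $i\circ\sigma=(i_{\sigma(1)},\ldots,i_{\sigma(k)})$.

A \emph{kernel of order $k$} is a map $h$ from $[n]^k\times[n]^k$ to a real vector space $\V$. Its statistic is
$$S(h,x)=\sum_{i\in I_k}h\big(i;x(i)\big).$$
Thus $S(h,\pi)$ is the statistic \eqref{eq:intro}, and $S(h,\xi)$ is its version with replacement. We use the following terms.
\begin{itemize}
\item The kernel is \emph{symmetric} if $h(i\circ\sigma;j\circ\sigma)=h(i;j)$ for all $\sigma$ in $\Sym_k$.
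\item It is \emph{canonical} if it vanishes outside $I_k\times I_k$ and $\sum_{j_r=1}^n h(i;j)=0$ for each $r$, the other indices being fixed. This is degeneracy for sampling without replacement: $h(i;\pi(i))$ has conditional mean zero given any $k-1$ coordinates of $\pi(i)$.
\item It is \emph{doubly canonical} if, in addition, $\sum_{i_r=1}^n h(i;j)=0$ for each $r$.
\item Two kernels are \emph{equivalent} if, on $I_k\times I_k$, their difference is a sum of terms each depending on only $2k-1$ of the $2k$ indices.
\end{itemize}
Symmetrizing a kernel does not change $S(h,\cdot)$ and preserves both kinds of canonicity.

For random vectors $V$ and $W$ taking finitely many values in $\V$, we write
$$V\preceq W\qquad\text{if}\qquad \E\Phi(V)\leq\E\Phi(W)\ \text{ for every even convex function }\Phi:\V\to\R.$$
This covers all moments and exponential moments of any seminorm. The relation is transitive, and the following rules follow from convexity and from $\Phi(0)=\min\Phi$.
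\begin{itemize}
\item[(R1)] Every conditional expectation of $V$ is dominated by $V$.
\item[(R2)] If $V_l\preceq c_lW$ with $c_l\geq0$, then $\sum_l t_lV_l\preceq cW$ for all real $t_l$ and all $c\geq\sum_l|t_l|c_l$.
\item[(R3)] If $V$ is distributed as $W$ given an event of probability at least $c>0$, then $cV\preceq W$.
\end{itemize}
The letter $C$ stands for absolute constants, and $C(a,b,\ldots)$ for constants determined by the listed parameters. Their values can differ between occurrences.

\subsection{Review on Hoeffding decompositions}\label{sect:review}

A function $F=F(\pi)$ has \emph{degree at most $k$} if it equals $S(h,\pi)$ for some kernel of order $k$. Constants have degree $0$. The $k$-th \emph{Hoeffding component} $F_k$ is the orthogonal projection of $F$ onto the functions of degree at most $k$ that are orthogonal to those of degree at most $k-1$. For vector-valued $F$, the projection acts on each coordinate. This is the degree decomposition of \cite{EFP}; see \cite{BloznelisGotze} for its counterpart in survey sampling.

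Let $P$ be the orthogonal projection of $\R^{I_k}$ onto the functions whose sum over each coordinate vanishes. We denote by $\bar h$ the doubly canonical kernel obtained by restricting $h$ to $I_k\times I_k$, applying $P$ in $i$ and in $j$, and extending by zero. The next lemma is standard. We include a proof for completeness.

\begin{lemm}\label{lem:decomp}
Every kernel $h$ of order $k$ is equivalent to $\bar h$. If $a$ is canonical and equivalent to $h$, then $S(a,\pi)$ is the $k$-th Hoeffding component of $S(h,\pi)$. In particular, every component $F_k$ with $k\geq1$ equals $S(a,\pi)$ for a symmetric doubly canonical kernel $a$.
\end{lemm}

We use two results on independent variables. The first is due to Bourgain \cite{Bourgain}, with the constant of Kwapie\'n \cite{Kwapien}. Let $G=G(\xi)$ be real-valued and let $G_k$ be the term of order $k$ in its usual Hoeffding decomposition. For $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$,
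\begin{equation}\label{eq:Bourgain}
\norm{G_k}_p\leq\left(\frac{Cp^*}{\log p^*}\right)^k\norm{G}_p.
\end{equation}

For the second, view a real kernel $h$ as a function of the $k$ pairs $z_r=(i_r,j_r)$. For $T\subset[k]$ and a partition $\mathcal J$ of $T$, let
$$\norm{h}_{T,\mathcal J}=\max_{z_{T^c}}\ \sup\Big\{\sum_{z_T}h(z)\prod_{J\in\mathcal J}x_J(z_J)\ ;\ \sum_{z_J}x_J(z_J)^2\leq1\text{ for all }J\in\mathcal J\Big\}.$$
For $T=\emptyset$, the partition is empty and this norm is $\max|h|$. Set
\begin{equation}\label{eq:Nt}
N_t(h)=\sum_{T\subset[k]}\ \sum_{\mathcal J\text{ partition of }T}t^{\,k-|T|+|\mathcal J|/2}\ n^{-|T|/2}\norm{h}_{T,\mathcal J}.
\end{equation}
Let $\xi^1,\ldots,\xi^k$ be independent copies of $\xi$, and define the decoupled statistic
$$S^{\dec}(h)=\sum_{i\in[n]^k}h\big(i;\xi^1(i_1),\ldots,\xi^k(i_k)\big).$$
If $\sum_{j_r}h(i;j)=0$ for each $r$, then Adamczak's inequality \cite[Theorem 6]{Adamczak}, proved in \cite{GLZ} for $k=2$, gives
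\begin{equation}\label{eq:Adamczak}
\|S^{\dec}(h)\|_t\leq C(k)\,N_t(h)\qquad\text{for all }t\geq2.
\end{equation}

Section \ref{sect:canonical} states the comparison theorem and its two main steps. Section \ref{sect:general} extends it to arbitrary statistics and derives concentration inequalities. Section \ref{sect:lower} shows that the constant is optimal and gives the converse in $L_p$. Section \ref{sect:HSIC} treats the HSIC test. The proofs are gathered in Appendix \ref{sect:proofs}.

\section{Canonical permutation statistics}\label{sect:canonical}

\subsection{The comparison theorem}

\begin{theorem}\label{th:main}
Let $1\leq k\leq n$. For every canonical kernel $a$ of order $k$, with values in any vector space,
$$S(a,\pi)\ \preceq\ \left[\Big(\frac{e}{e-1}\Big)^k+\frac{C^k}{n}\right]S(a,\xi).$$
\end{theorem}

The statistic $S(a,\xi)$ is a degenerate $U$-statistic of independent variables, with kernels depending on the index. Every bound on its moments or exponential moments therefore passes to $S(a,\pi)$. Taking for $\V$ a space of matrices gives operator norm inequalities. Taking a space of bounded functions gives maximal inequalities over arbitrary families of statistics. Proposition \ref{prop:sharp} below shows that $(e/(e-1))^k$ cannot be decreased.

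The centering must be the one adapted to sampling without replacement. The kernel $h(i;j)=\one_{j_1=j_2}-1/n$ is degenerate for independent sampling. Yet $S(h,\pi)=-(n-1)$, whereas $S(h,\xi)$ is centered with variance at most $2n$.

\subsection{Randomization by disjoint rectangles}\label{sect:rect}

In this subsection we assume that $n\geq64k$, and we set
$$m=\lfloor n/(64k)\rfloor,\qquad\text{so that}\qquad 64k\leq n/m\leq128k.$$
A kernel defines a multilinear map on $n\times n$ matrices by
$$h(M_1,\ldots,M_k)=\sum_{i,j\in[n]^k}h(i;j)\prod_{r=1}^kM_r(i_r,j_r).$$
Draw $2km$ row indices $(u_{r,x},v_{r,x})_{r\leq k,\,x\leq m}$ from $[n]$ without replacement. Independently, draw $2km$ column indices $(w_{r,x},w'_{r,x})_{r\leq k,\,x\leq m}$ in the same way. With $(e_l)$ the canonical basis of $\R^n$, let
\begin{equation}\label{eq:rect}
D_{r,x}=(e_{u_{r,x}}-e_{v_{r,x}})(e_{w_{r,x}}-e_{w'_{r,x}})^{\top},\qquad
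\Rect(h)=h\Big(\sum_{x=1}^mD_{1,x},\ldots,\sum_{x=1}^mD_{k,x}\Big).
\end{equation}
The matrix $D_{r,x}$ carries alternating signs at the corners of a rectangle. Exchanging $w_{r,x}$ and $w'_{r,x}$ changes its sign, so the law of the family $(D_{r,x})$ is invariant under sign changes. Moreover, $\Rect(h)$ only uses the values of $h$ on $I_k\times I_k$ and takes a difference in each index. Hence \emph{equivalent kernels have the same $\Rect$}.

We shall place $\Rect$ between the two statistics of Theorem \ref{th:main}. Symmetrization by disjoint transpositions already appears in \cite{Dumbgen,KBW}. The difficulty is that the natural conditional expectation of $\Rect(a)$ given $\pi$ is not a multiple of $S(a,\pi)$. It also contains the \emph{twisted statistics}
$$S_\sigma(a)=\sum_{i\in I_k}a\big(i;\pi(i\circ\sigma)\big),\qquad\sigma\in\Sym_k,$$
which can be much larger than $S_{\id}(a)=S(a,\pi)$. We control all of them together, with a weight that depends on the number of cycles of $\sigma$.

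Let $|\sigma|$ be $k$ minus the number of cycles of $\sigma$, fixed points included. It is the least number of transpositions with product $\sigma$, so $|\sigma\tau|\leq|\sigma|+|\tau|$. The norm $\norm{f}_{(m)}=\sum_\tau|f(\tau)|\,m^{|\tau|}$ is therefore submultiplicative for convolution on $\Sym_k$. Denote by $\Sym(T)$ the subgroup fixing every point outside $T$, and define
$$\gamma(\tau)=\sum_{T\subset[k]}\frac{\one_{\tau\in\Sym(T)}}{(n-k)_{|T|}},\qquad a^\gamma(i;j)=\sum_{\tau\in\Sym_k}\gamma(\tau)\,a(i;j\circ\tau).$$

\begin{lemm}\label{lem:gamma}
We have $\norm{\gamma-\one_{\id}}_{(m)}\leq3k/n$. The function $\gamma$ has a convolution inverse $\gamma^{-1}$ with $\|\gamma^{-1}\|_{(m)}\leq2$, and for every kernel $a$,
\begin{equation}\label{eq:invert}
S_\sigma(a)=\sum_{\tau\in\Sym_k}\gamma^{-1}(\tau)\,S_{\sigma\tau}(a^\gamma).
\end{equation}
\end{lemm}

For each $\sigma$, a suitable coupling of the rectangles with $\pi$ exhibits a multiple of $S_\sigma(a^\gamma)$ as a conditional expectation of $\Rect(a)$. Together with Lemma \ref{lem:gamma}, this gives the first step.

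\begin{prop}\label{prop:twist}
For every canonical kernel $a$ and every $\sigma$ in $\Sym_k$,
$$m^{-|\sigma|}S_\sigma(a)\preceq2\,(64k)^k\,\Rect(a).$$
\end{prop}

The second step finds disjoint rectangles in an independent sample. It needs no degeneracy.

\begin{prop}\label{prop:select}
For every kernel $h$, we have $\Rect(h)\preceq4^kS^{\dec}(h)$. If $h$ is symmetric, we also have $k!\,\Rect(h)\preceq4^kS(h,\xi)$.
\end{prop}

Set $C_0=1400$, so that $2(256k)^k/k!\leq C_0^k$. If $a$ is canonical and $h$ is symmetric and equivalent to $a$, the two propositions give
\begin{equation}\label{eq:key}
m^{-|\sigma|}S_\sigma(a)\preceq C_0^k\,S(h,\xi)\qquad\text{for all }\sigma\in\Sym_k.
\end{equation}
The case $\sigma=\id$ is Theorem \ref{th:main} with a larger constant. The optimal constant comes from a variant of the greedy coupling of \cite{FKLM,KeevashLifshitz}. Its error terms are twisted statistics, and \eqref{eq:key} shows that they are negligible.

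\section{General permutation statistics}\label{sect:general}

\subsection{Comparison of the Hoeffding components}

For independent variables, the kernel of a Hoeffding component is a centered conditional expectation. For permutations this is only true up to the twist $\gamma$, which the next theorem shows to be harmless. Given any function $F:\Sym_n\to\V$, let
$$\varphi_k(i;j)=\E\big[F(\pi)\mid\pi(i)=j\big]\qquad\text{for }i,j\in I_k,$$
and $\varphi_k=0$ elsewhere.

\begin{theorem}\label{th:general}
Let $k\geq1$ and $n\geq64k$. For every $F:\Sym_n\to\V$ and every symmetric kernel $h$ equivalent to $\varphi_k$,
$$F_k\ \preceq\ C^k\sum_{i_1<\cdots<i_k}h\big(i;\xi(i)\big).$$
\end{theorem}

No assumption is made on the degree of $F$. Any equivalent kernel is allowed, so one may center $\varphi_k$ in the most convenient way and choose freely its values on repeated indices.

\subsection{Concentration inequalities}

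The inequality \eqref{eq:Adamczak} now holds for permutations, with the same norms and the same powers of $t$.

\begin{corr}\label{cor:tails}
Let $t\geq2$, and let $N_t$ be defined by \eqref{eq:Nt}.
\begin{enumerate}
\item Let $F$ be real-valued of degree at most $\ell$, with $n\geq64\ell$. For $1\leq k\leq\ell$, let $h_k$ be any kernel equivalent to $\varphi_k$. Then
$$\PP\Big(|F-\E F|>C(\ell)\sum_{k=1}^{\ell}N_t(h_k)\Big)\leq e^{-t}.$$
\item Let $a$ be a real canonical kernel of order $k$, with $n\geq64k$, and let $h$ be any kernel equivalent to $a$. Then $\PP\big(|S(a,\pi)|>C(k)N_t(h)\big)\leq e^{-t}$.
\end{enumerate}
\end{corr}

The case met most often is the correlation of two matrices under relabeling, as in Mantel's test, the distance covariance and the HSIC. For a symmetric matrix $A$, let $r_i=\sum_{l\neq i}A_{il}$. Its $U$-centered version \cite{SzekelyRizzo} is defined by $\tilde A_{ii}=0$ and
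$$\tilde A_{il}=A_{il}-\frac{r_i+r_l}{n-2}+\frac{\sum_sr_s}{(n-1)(n-2)}\qquad(i\neq l).$$
Its rows sum to zero. We denote by $\norm{A}_F$, $\norm{A}_{\op}$, $\norm{A}_{2,\infty}$ and $\norm{A}_\infty$ the Frobenius norm, the operator norm, the largest Euclidean norm of a row and the largest absolute value of an entry.

\begin{corr}\label{cor:HW}
Let $n\geq4$ and let $A$, $B$ be symmetric $n\times n$ matrices. For every $t\geq2$, with probability at least $1-e^{-t}$,
\begin{multline*}
\Big|\sum_{i\neq l}\tilde A_{il}\tilde B_{\pi(i)\pi(l)}\Big|\leq C\bigg(\sqrt t\,\frac{\norm A_F\norm B_F}{n}+t\,\frac{\norm A_{\op}\norm B_{\op}}{n}\\
+t^{3/2}\,\frac{\norm A_{2,\infty}\norm B_{2,\infty}}{\sqrt n}+t^2\norm A_\infty\norm B_\infty\bigg).
\end{multline*}
\end{corr}

For $U$-centered matrices, the general bound of \cite{Zou} has the same first term. In place of the other three, it has $t\max_{\rho\in\Sym_n}\|(A_{il}B_{\rho(i)\rho(l)})_{i,l}\|_{\op}$. When $A=B$, this maximum is at least $\norm A_F^2/n$, so that bound is linear in $t$ from the start. Corollary \ref{cor:HW} retains a Gaussian range as soon as the last three coefficients are small compared with the first.

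\section{Lower bounds}\label{sect:lower}

We first show that Theorem \ref{th:main} identifies the limit of the best constant.

\begin{prop}\label{prop:sharp}
Let $k\geq1$. There are canonical kernels $a_n$ of order $k$, with values in finite-dimensional normed spaces, such that
$$\lim_{n\to\infty}\frac{\E\norm{S(a_n,\pi)}}{\E\norm{S(a_n,\xi)}}=\Big(\frac e{e-1}\Big)^k.$$
\end{prop}

For real statistics, Theorem \ref{th:general} can be reversed in $L_p$. Define the independent version of $F_k$ by
$$Z_k=\sum_{i_1<\cdots<i_k}\bar\varphi_k\big(i;\xi(i)\big).$$

\begin{theorem}\label{th:converse}
Let $1<p<\infty$, $k\geq1$ and $n\geq64k$. For every $F:\Sym_n\to\R$,
$$C^{-k}\norm{F_k}_p\ \leq\ \norm{Z_k}_p\ \leq\ \left(\frac{Cp^*}{\log p^*}\right)^k\min\big\{\norm{F_k}_p,\norm F_p\big\}.$$
\end{theorem}

This has two consequences. First, the projection $F\mapsto F_k$ has norm at most $(Cp^*/\log p^*)^k$ on $L_p(\Sym_n)$, uniformly in $n\geq64k$. This is the analogue of \eqref{eq:Bourgain} for the symmetric group. Second, if $F$ has degree at most $\ell\leq n/64$, then $\norm F_p$ and $|\E F|+\sum_{k\leq\ell}\norm{Z_k}_p$ are comparable, with constants depending only on $p$ and $\ell$.

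For large $p$, the factor $p/\log p$ is needed already for $k=1$. Take $n$ even and $F=\sum_i(-1)^i(\one_{\pi(i)=1}-\one_{\pi(i)=2})$. Then $|F|\leq2$. However, $Z_1$ converges in distribution to the difference of two independent Poisson variables with mean $1$, whose $L_p$-norm is of order $p/\log p$.

\section{Permuted aggregated HSIC test of independence}\label{sect:HSIC}

\subsection{The testing procedure}

We observe $n\geq4$ independent pairs $(X_i,Y_i)$ with density $f$ on $\R^{d_1}\times\R^{d_2}$. Let $d=d_1+d_2$, let $f_1$, $f_2$ be the marginal densities, and let $\psi=f-f_1\otimes f_2$. As in \cite{ALMM}, we assume that $f$, $f_1$ and $f_2$ are bounded by a constant $M$.

For a bandwidth $\lambda$ in $(0,1]^d$, let $k_\lambda$ and $l_\lambda$ be the centered Gaussian densities on $\R^{d_1}$ and $\R^{d_2}$ with independent coordinates, whose standard deviations are respectively the first $d_1$ and the last $d_2$ entries of $\lambda$. Define $K_{ij}=k_\lambda(X_i-X_j)$ and $L_{ij}=l_\lambda(Y_i-Y_j)$ for $i\neq j$, and $K_{ii}=L_{ii}=0$. By the identities of \cite{Song,SzekelyRizzo}, the unbiased HSIC estimator of \cite{ALMM}, computed on the sample $(X_i,Y_{\pi(i)})_i$, equals
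\begin{equation}\label{eq:HSIC}
\widehat H_\lambda(\pi)=\frac1{n(n-3)}\sum_{i\neq j}\tilde K_{ij}\tilde L_{\pi(i)\pi(j)}.
\end{equation}

Let $\W$ be a finite set of bandwidths, with weights such that $\sum_{\lambda\in\W}e^{-\omega_\lambda}\leq1$. Draw independent uniform permutations $\pi_1,\ldots,\pi_B$, independently of the data. The permuted aggregated test $\widehat\Delta_\alpha$ rejects independence if, for some $\lambda$ in $\W$,
\begin{equation}\label{eq:test}
\frac1{B+1}\Big(1+\sum_{b=1}^B\one_{\widehat H_\lambda(\pi_b)\geq\widehat H_\lambda(\id)}\Big)\leq\hat u_\alpha e^{-\omega_\lambda}.
\end{equation}
We only require that $\hat u_\alpha\geq\alpha$. The choice $\hat u_\alpha=\alpha$ gives a test of level $\alpha$ for every $n$, by \cite[Proposition 1]{ALMM} and a union bound. Algorithm 2 of \cite{ALMM} computes a data-driven correction $\hat u_\alpha\geq\alpha$, so the power bounds below also apply to it.

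\subsection{Control of the permuted quantiles and of the second kind error}

By \eqref{eq:HSIC}, Corollary \ref{cor:HW} bounds the permuted quantiles in terms of the two Gram matrices, whatever the kernels. For Gaussian kernels, set $v_\lambda=\lambda_1\cdots\lambda_d$ and
$$\Gamma_\lambda(t)=\frac1{n\sqrt{v_\lambda}}\Big(\sqrt t+\varepsilon_\lambda t+\frac{t^2}{n\sqrt{v_\lambda}}\Big),\qquad\varepsilon_\lambda=\sqrt{v_\lambda}+n^{-1/4}+(n\sqrt{v_\lambda})^{-1/2}.$$

\begin{prop}\label{prop:quantile}
Let $\beta\in(0,1)$ and $n\sqrt{v_\lambda}\geq1$. With probability at least $1-\beta/2$, the sample is such that, for all $t\geq2$,
$$\PP\Big(\widehat H_\lambda(\pi)>C(M,\beta)\,\Gamma_\lambda(t)\ \Big|\ (X_i,Y_i)_{i\leq n}\Big)\leq e^{-t}.$$
\end{prop}

This holds under the null hypothesis and under every alternative. For $t=\log(1/\alpha)\leq n\sqrt{v_\lambda}$, we have $\Gamma_\lambda(t)\leq5t/(n\sqrt{v_\lambda})$, which is the order of the bound in \cite[Proposition 3]{ALMM} for the theoretical quantile. For intermediate bandwidths and moderate $t$, the factor $t$ improves to $\sqrt t$.

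Let $\hat\psi$ be the unitary Fourier transform of $\psi$, and define the bias term
$$b_\lambda(\psi)=\int_{\max_l\lambda_l|y_l|>1}|\hat\psi(y)|^2\,\mathrm dy.$$

\begin{theorem}\label{th:oracle}
Let $\alpha,\beta\in(0,1)$. Assume that $n\sqrt{v_\lambda}\geq1$ and $B\geq2e^{\omega_\lambda}/\alpha$ for all $\lambda$ in $\W$. The second kind error of $\widehat\Delta_\alpha$ is at most $\beta$ whenever
$$\norm\psi_2^2\geq\min_{\lambda\in\W}\Big\{b_\lambda(\psi)+C(M,d,\beta)\,\Gamma_\lambda\big(2+\log(1/\alpha)+\omega_\lambda\big)\Big\}.$$
\end{theorem}

\subsection{Uniform separation rates}

The uniform separation rate of a test over a class is the infimum of the $\rho>0$ such that its second kind error is at most $\beta$ whenever $\psi$ belongs to the class and $\norm\psi_2>\rho$. We consider two classes, always with densities bounded by $M$.

The Sobolev ball of regularity $\delta>0$ and radius $R$ is defined by $\int\norm y^{2\delta}|\hat\psi(y)|^2\mathrm dy\leq R^2$. In this case we set $\delta_1=\cdots=\delta_d=\delta$. For $\delta$ in $(0,\infty)^d$, let $s_l$ be the largest integer strictly smaller than $\delta_l$. The Nikol'skii-Besov ball of regularity $\delta$ and radius $R$ consists of the functions that have, in each direction $l$, continuous derivatives up to order $s_l$ with
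$$\big\|\partial_l^{s_l}\psi(\cdot+xe_l)-\partial_l^{s_l}\psi\big\|_2\leq R|x|^{\delta_l-s_l}\qquad\text{for all }x\in\R.$$

We take the anisotropic collection of \cite{ALMM}. It consists of the bandwidths $\lambda=(2^{-\nu_1},\ldots,2^{-\nu_d})$ with positive integers $\nu_l$ and $n\sqrt{v_\lambda}\geq\log n$. The weights are given by $e^{\omega_\lambda}=\prod_l\zeta(2)\nu_l^2$. Theorem \ref{th:oracle} then requires a number $B$ of permutations of order $(\log n)^{2d}/\alpha$.

\begin{corr}\label{cor:rate}
Use this collection, with $B\geq2\max_\lambda e^{\omega_\lambda}/\alpha$. Consider a Sobolev or Nikol'skii-Besov ball of any regularity, and let $1/\eta=\sum_l1/\delta_l$. For $n\geq C(d,\delta)$, the uniform separation rate of $\widehat\Delta_\alpha$ over this ball is at most
$$C(d,\delta,R,M,\alpha,\beta)\left(\frac{\sqrt{\log\log n}}{n}\right)^{2\eta/(1+4\eta)}.$$
\end{corr}

Over Sobolev balls the exponent is $2\delta/(4\delta+d)$, which is optimal by \cite[Theorem 4]{ALMM}. The upper bounds of \cite{ALMM} concern the theoretical test, contain $\log\log n$ in place of its square root, and assume $\delta_l\leq2$ in the anisotropic case. The factor $\sqrt{\log\log n}$ is the known cost of adaptation in signal detection and in goodness-of-fit testing \cite{Spokoiny,Ingster}. We do not prove here that it is necessary for independence testing.

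\appendix

\section{Proofs}\label{sect:proofs}

The following identity is used throughout. Let $g$ be a function on $[n]^k$ that vanishes outside $I_k$ and whose sum over each coordinate is zero. For $W\subset[n]$, $T\subset[k]$ and fixed $j_{T^c}$, summing over one coordinate at a time gives
\begin{equation}\label{eq:flip}
\sum_{j_T\in(W^c)^T}g(j)=(-1)^{|T|}\sum_{j_T\in W^T}g(j).
\end{equation}
Suppose that $W$ is the set of entries of $w\in I_k$ and that $j_{T^c}=w_{T^c}$. On the right, only rearrangements of $w_T$ contribute. Hence
\begin{equation}\label{eq:flip2}
\sum_{j_T\in(W^c)^T}g(w_{T^c},j_T)=(-1)^{|T|}\sum_{\tau\in\Sym(T)}g(w\circ\tau).
\end{equation}

\subsection{Proof of Lemma \ref{lem:decomp}}

The null space of $P$ is the orthogonal complement of its range, so it is spanned by the functions of $k-1$ coordinates. Therefore $h$ and $\bar h$ are equivalent.

Let $b$ be a kernel that does not depend on $j_r$. Then $S(b,\pi)$ has degree at most $k-1$. The same is true if $b$ does not depend on $i_r$. Indeed, fix $(i_s)_{s\neq r}$. When $i_r$ varies, $\pi(i_r)$ runs over the complement of $\{\pi(i_s);s\neq r\}$, so the sum over $i_r$ is a function of $(\pi(i_s))_{s\neq r}$. Thus the statistics of two equivalent kernels differ by a function of degree at most $k-1$.

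It remains to show that $S(a,\pi)$ is orthogonal to such functions when $a$ is canonical. Fix $i\in I_k$ and $i',j'\in I_{k-1}$. Let $T$ be the set of $r$ such that $i_r$ is not an entry of $i'$, and let $W$ be the set of entries of $j'$. Given $\pi(i')=j'$, the values $\pi(i_r)$, $r\notin T$, are fixed in $W$, and $\pi(i_T)$ is drawn without replacement from $W^c$. By \eqref{eq:flip}, the conditional expectation of $a(i;\pi(i))$ is a combination of values $a(i;j)$ with $j\in W^k$. They all vanish, since $|W|=k-1$.

\subsection{Proof of Lemma \ref{lem:gamma}}

The term $T=\emptyset$ of $\gamma$ is $\one_{\id}$. For $s\geq1$, there are $(k)_s$ pairs $(T,\tau)$ with $|T|=s$ and $\tau\in\Sym(T)$, and each satisfies $|\tau|\leq s-1$. Since $km/(n-2k)\leq1/62$,
\begin{equation}\label{eq:gammabound}
\norm{\gamma-\one_{\id}}_{(m)}=\sum_{T\neq\emptyset}\sum_{\tau\in\Sym(T)}\frac{m^{|\tau|}}{(n-k)_{|T|}}\leq\frac1m\sum_{s\geq1}\Big(\frac{km}{n-2k}\Big)^s\leq\frac1{61m}\leq\frac{3k}n.
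\end{equation}
This is less than $1/2$, so the Neumann series gives an inverse of norm at most $2$. By definition, $S_\sigma(a^\gamma)=\sum_\tau\gamma(\tau)S_{\sigma\tau}(a)$. The right-hand side of \eqref{eq:invert} is thus $\sum_\rho(\gamma^{-1}*\gamma)(\rho)S_{\sigma\rho}(a)=S_\sigma(a)$.

\subsection{Proof of Proposition \ref{prop:twist}}

Fix $\sigma$ in $\Sym_k$. Draw the row indices independently of $\pi$, and define the column indices by
$$w_{r,x}=\pi(u_{\sigma(r),x}),\qquad w'_{r,x}=\pi(v_{\sigma(r),x}).$$
Given the rows, these columns form a sample without replacement. The rectangles therefore have the law required in \eqref{eq:rect}.

Let $(\epsilon_{r,x})$ be independent uniform signs, independent of everything else. By sign invariance,
$$\Rect_\sigma=\sum_{x_1,\ldots,x_k\in[m]}\Big(\prod_{r=1}^k\epsilon_{r,x_r}\epsilon_{\sigma(r),x_r}\Big)\,a(D_{1,x_1},\ldots,D_{k,x_k})$$
has the same law as $\Rect(a)$. The product of signs equals $\prod_r\epsilon_{\sigma(r),x_{\sigma(r)}}\epsilon_{\sigma(r),x_r}$. Its expectation is $1$ if $r\mapsto x_r$ is constant on each cycle of $\sigma$, and $0$ otherwise. There are $m^{k-|\sigma|}$ maps of the first kind.

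Fix one of them, and write $u_r=u_{r,x_r}$ and $v_r=v_{r,x_r}$. Since $x_r=x_{\sigma(r)}$,
$$D_{r,x_r}=(e_{u_r}-e_{v_r})\big(e_{\pi(u_{\sigma(r)})}-e_{\pi(v_{\sigma(r)})}\big)^\top.$$
Expand the $k$ row factors in $a(D_{1,x_1},\ldots,D_{k,x_k})$. The term that uses $v_r$ exactly for $r\in T$ has the sign $(-1)^{|T|}$. Exchanging $u_r$ and $v_r$ for $r\in T$ preserves the law of $(u,v)$ given $\pi$, and changes the sign of $|T|$ column factors. So the $2^k$ terms have the same conditional expectation given $\pi$.

In the term that only uses the rows $u$, now expand the column factors and condition on $(\pi,u)$. The tuple $\pi(v\circ\sigma)$ is drawn without replacement from the complement of the entries of $w=\pi(u\circ\sigma)$. By \eqref{eq:flip2}, the conditional expectation of this term is
$$\sum_{T\subset[k]}\frac1{(n-k)_{|T|}}\sum_{\tau\in\Sym(T)}a(u;w\circ\tau)=a^\gamma\big(u;\pi(u\circ\sigma)\big).$$
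Averaging over $u$, which is uniform on $I_k$, we obtain
$$\E[\Rect_\sigma\mid\pi]=\frac{2^km^{k-|\sigma|}}{(n)_k}\,S_\sigma(a^\gamma).$$
Since $n/(2m)\leq64k$, rules (R1) and (R2) give
$$m^{-|\sigma|}S_\sigma(a^\gamma)\preceq(64k)^k\,\Rect(a).$$
This holds for every $\sigma$, and it only involves the law of $\Rect(a)$. We conclude by applying (R2) to \eqref{eq:invert}, since
$$\sum_\tau|\gamma^{-1}(\tau)|\,m^{|\sigma\tau|-|\sigma|}\leq\|\gamma^{-1}\|_{(m)}\leq2.$$

\subsection{Proof of Proposition \ref{prop:select}}

\textbf{Step 1: rectangles with independent columns.} Define $\Rect'(h)$ as in \eqref{eq:rect}, with two changes: the index $x$ runs over $[2m]$, and the $4km$ column indices are independent and uniform on $[n]$. The $4km$ row indices are still drawn without replacement, independently of the columns.

Draw these rows independently of $\xi$. Let $U_r$ be the set of the indices $u_{r,x}$ and $v_{r,x}$, $x\leq2m$. Let $t_r$ be the permutation of $[n]$ that exchanges $u_{r,x}$ and $v_{r,x}$ for every $x\leq2m$, and let $t_T=\prod_{r\in T}t_r$. Assume that $h$ is symmetric, and consider
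\begin{equation}\label{eq:alt}
\sum_{T\subset[k]}(-1)^{|T|}S(h,\xi\circ t_T).
\end{equation}
The contribution of a tuple $i$ cancels unless $i$ meets every $U_r$. In that case it meets each $U_r$ exactly once. By symmetry, \eqref{eq:alt} equals $k!$ times the contribution of $U_1\times\cdots\times U_k$. This last contribution is $\Rect'(h)$ with the columns $w_{r,x}=\xi(u_{r,x})$ and $w'_{r,x}=\xi(v_{r,x})$, because
$$\sum_{l\in U_r}e_l\big(e_{\xi(l)}-e_{\xi(t_r(l))}\big)^\top=\sum_{x=1}^{2m}D_{r,x}.$$
Each $\xi\circ t_T$ is distributed as $\xi$, so (R2) gives $k!\,\Rect'(h)\preceq2^kS(h,\xi)$.

For an arbitrary $h$, replace $\xi^r$ by $\xi^r\circ t_r$ for $r\in T$ in $S^{\dec}(h)$, and take the same alternating sum. By multilinearity and the last display, the result is distributed as $\Rect'(h)$. Hence $\Rect'(h)\preceq2^kS^{\dec}(h)$.

\medskip
\textbf{Step 2: removing the collisions.} It remains to prove that $\Rect(h)\preceq2^k\Rect'(h)$. Reveal the column pairs of $\Rect'(h)$ in the lexicographic order of $(r,x)$. Call $(r,x)$ \emph{good} if $w_{r,x}$ and $w'_{r,x}$ differ from each other and from all earlier column indices. Given the past, a pair fails to be good with probability at most $8km/n\leq1/8$. By Markov's inequality, given the earlier groups, the $r$-th group contains at least $m$ good pairs with probability at least $1/2$. The event $E$ that this happens for every $r$ thus has probability at least $2^{-k}$.

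On $E$, keep the first $m$ good rectangles of each group. Outside $E$, keep none. The selection depends only on the columns, and it is unchanged when their values are relabeled by an element of $\Sym_n$. Given $E$, the kept columns are therefore a sample without replacement, and the kept rows are an independent such sample. So the kept rectangles have the law required in \eqref{eq:rect}.

Multiply all the rectangles of $\Rect'(h)$ by independent uniform signs, which preserves its law. Averaging over the signs of the discarded rectangles removes them, by multilinearity. Given $E$, what remains is distributed as $\Rect(h)$. Rules (R1) and (R3) give $2^{-k}\Rect(h)\preceq\Rect'(h)$.

\subsection{Proof of Theorem \ref{th:main}}

The map $\xi$ is a permutation with probability $n!/n^n\geq e^{-n}$, so (R3) gives $S(a,\pi)\preceq e^nS(a,\xi)$. If $n<64k$, then $e^n\leq e^{128k}/n$ and the theorem follows. We now assume that $n\geq64k$ and, without loss of generality, that $a$ is symmetric. Let $\theta=1-1/e$.

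\medskip
\textbf{Step 1: the coupling.} For each value taken by $\xi$, choose uniformly one position at which it is taken. Let $Q$ be the set of chosen positions. Let $\pi$ agree with $\xi$ on $Q$, and extend it by a uniform bijection from $Q^c$ to $\xi(Q)^c$. The map $g=\pi^{-1}\circ\xi$ takes its values in $Q$ and fixes every point of $Q$.

For each $\rho$ in $\Sym_n$, the pair $(\rho\circ\xi,\rho\circ\pi)$ is distributed as $(\xi,\pi)$ and gives the same $g$. Hence $\pi$ is uniform and independent of $g$. The pair $(\xi\circ\rho,\pi\circ\rho)$ is also distributed as $(\xi,\pi)$, so the law of $g$ is invariant under conjugation. Since $a$ vanishes outside $I_k\times I_k$,
$$\E[S(a,\xi)\mid\pi]=\sum_{i,j\in I_k}\PP\big(g(i)=j\big)\,a\big(i;\pi(j)\big).$$

Suppose that $g(i)=j$ with $i,j\in I_k$, and let $T=\{r;j_r\neq i_r\}$. If $j_r=i_s$, then $i_s\in Q$, so $j_s=i_s=j_r$ and $s=r$. Consequently $j_T$ avoids all the entries of $i$. Given $i$ and $T$, there are $(n-k)_{|T|}$ such tuples $j$. By conjugation invariance, they have a common probability $p_T$ that does not depend on $i$, and $p_T\leq1/(n-k)_{|T|}$. Summing over $j_T$ with \eqref{eq:flip2}, we get
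\begin{equation}\label{eq:coupling}
\E[S(a,\xi)\mid\pi]=p_\emptyset\,S(a,\pi)+\Delta,\qquad\Delta=\sum_{T\neq\emptyset}(-1)^{|T|}p_T\sum_{\tau\in\Sym(T)}S_\tau(a).
\end{equation}

\medskip
\textbf{Step 2: the two terms.} By \eqref{eq:key} with $h=a$, \eqref{eq:gammabound} and (R2),
$$\Delta\preceq\frac{3k}{n}\,C_0^k\,S(a,\xi).$$
The cardinality $N=|Q|$ is the number of distinct values of $\xi$, so $\E N=n(1-(1-1/n)^n)\geq\theta n$. By Jensen's inequality,
$$p_\emptyset=\PP\big([k]\subset Q\big)=\frac{\E(N)_k}{(n)_k}\geq\E\Big[\Big(\frac{N-k}{n}\Big)_+^k\Big]\geq\Big(\theta-\frac kn\Big)^k\geq\theta^k-\frac{k^2}n.$$
Using \eqref{eq:coupling}, and \eqref{eq:key} once more with $\sigma=\id$, we obtain
$$\theta^kS(a,\pi)\preceq\Big(p_\emptyset+\frac{k^2}n\Big)S(a,\pi)=\E[S(a,\xi)\mid\pi]-\Delta+\frac{k^2}nS(a,\pi)\preceq\Big(1+\frac{4k^2C_0^k}n\Big)S(a,\xi).$$
Dividing by $\theta^k$ ends the proof.

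\subsection{Proof of Theorem \ref{th:general}}

Write $F_k=S(a,\pi)$ with $a$ symmetric and doubly canonical. We first show that
\begin{equation}\label{eq:phibar}
\bar\varphi_k=k!\,a^\gamma.
\end{equation}
For every real doubly canonical kernel $b$, Lemma \ref{lem:decomp} gives
\begin{equation}\label{eq:dual}
\sum_{i,j\in I_k}\varphi_k(i;j)\,b(i;j)=(n)_k\,\E\big[F\,S(b,\pi)\big]=(n)_k\,\E\big[F_k\,S(b,\pi)\big].
\end{equation}
So $\bar\varphi_k$ does not change when $F$ is replaced by $F_k$.

Fix $i,j\in I_k$, with sets of entries $U$ and $W$. We split the tuples $i'$ in $S(a,\pi)$ according to the set $T=\{r;i'_r\notin U\}$. This gives
$$\E[F_k\mid\pi(i)=j]=\sum_{T\subset[k]}\frac1{(n-k)_{|T|}}\sum_{i'_{T^c}\in U^{T^c}}\ \sum_{i'_T\in(U^c)^T}\ \sum_{j'_T\in(W^c)^T}a(i';j'),$$
where $j'_r=j_s$ whenever $r\notin T$ and $i'_r=i_s$. Apply \eqref{eq:flip} to $i'_T$ and to $j'_T$. The two signs cancel, and the sums now run over $U^T$ and $W^T$. The only terms left are $i'=i\circ\sigma$ and $j'=j\circ\sigma\tau$, with $\sigma\in\Sym_k$ and $\tau\in\Sym(T)$. The kernel $a$ is symmetric and $\gamma$ is invariant under conjugation, so
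$$\E[F_k\mid\pi(i)=j]=\sum_{\sigma,\tau}\gamma(\tau)\,a(i;j\circ\sigma\tau\sigma^{-1})=k!\,a^\gamma(i;j).$$
Since $a^\gamma$ is doubly canonical, \eqref{eq:phibar} follows.

By \eqref{eq:invert} and \eqref{eq:phibar}, $k!\,F_k=\sum_\tau\gamma^{-1}(\tau)S_\tau(\bar\varphi_k)$. Lemma \ref{lem:gamma} and Proposition \ref{prop:twist} then show that, for every kernel $h$ equivalent to $\varphi_k$,
\begin{equation}\label{eq:FkR}
F_k\preceq\frac{4(64k)^k}{k!}\,\Rect(\bar\varphi_k)\preceq4(64e)^k\,\Rect(h).
\end{equation}
If $h$ is symmetric, Proposition \ref{prop:select} gives $\Rect(h)\preceq4^kS(h,\xi)/k!=4^k\sum_{i_1<\cdots<i_k}h(i;\xi(i))$.

\subsection{Proof of Corollaries \ref{cor:tails} and \ref{cor:HW}}

Let $h$ be a real kernel. Define $h^\circ$ by subtracting, successively for each $r$, the average over $j_r\in[n]$. Each step is an orthogonal projection acting on the variable $z_r$. It does not increase $\norm{\cdot}_{T,\mathcal J}$ if $r\in T$, and at most doubles it if $r\notin T$. Hence $N_t(h^\circ)\leq2^kN_t(h)$. As $h^\circ$ is equivalent to $h$, Proposition \ref{prop:select} and \eqref{eq:Adamczak} give
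$$\norm{\Rect(h)}_t=\norm{\Rect(h^\circ)}_t\leq4^k\|S^{\dec}(h^\circ)\|_t\leq C(k)N_t(h).$$
Recall that $\PP(|V|>e\norm V_t)\leq e^{-t}$ by Markov's inequality. The first part of Corollary \ref{cor:tails} now follows from \eqref{eq:FkR} and $F-\E F=\sum_{k=1}^\ell F_k$. The second part follows from Proposition \ref{prop:twist} with $\sigma=\id$.

For Corollary \ref{cor:HW}, the last term alone bounds the statistic when $n<128$. For $n\geq128$, the kernel $\tilde A_{i_1i_2}\tilde B_{j_1j_2}$ is canonical and equivalent to $h(i;j)=A_{i_1i_2}B_{j_1j_2}$. As a matrix indexed by $z_1$ and $z_2$, the kernel $h$ is the Kronecker product $A\otimes B$. The norms in $N_t(h)$ are its Frobenius norm, its operator norm, its largest row norm and its largest entry. Each of them is the product of the corresponding norms of $A$ and $B$.

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $n\geq2k$. We take $\V=\R^{\Sym_n}$ with the supremum norm. The coordinate $\rho$ of $a_n$ is zero for $i\notin I_k$, and otherwise equals
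$$a_\rho(i;j)=\E\prod_{r=1}^k\big(\one_{j_r=\rho(i_r)}-\one_{j_r=\rho(v_r)}\big),$$
where $v_1,\ldots,v_k$ are drawn without replacement outside the entries of $i$. The factors have zero sums and disjoint supports, so $a_\rho$ is canonical.

If $j=\rho(i)$, then $a_\rho(i;j)=1$. If $j_r\neq\rho(i_r)$ for some $r$, then $|a_\rho(i;j)|\leq\PP(\rho(v_r)=j_r)\leq1/(n-k)$. For $x:[n]\to[n]$, let $N_\rho(x)$ be the number of points at which $x$ and $\rho$ agree. It follows that
$$\big|S(a_\rho,x)-(N_\rho(x))_k\big|\leq2n^{k-1}.$$
The maximum of $N_\rho(x)$ over $\rho$ is the number $N(x)$ of distinct values of $x$. Thus $\norm{S(a_n,x)}=N(x)^k+O(n^{k-1})$, uniformly in $x$. Finally, $N(\pi)=n$, while $N(\xi)/n$ converges in probability to $1-1/e$.

\subsection{Proof of Theorem \ref{th:converse}}

The first inequality is Theorem \ref{th:general} with $h=\bar\varphi_k$. For the second, let $p'=p/(p-1)$ and let $G=G(\xi)$ satisfy $\norm G_{p'}\leq1$. Its Hoeffding component of order $k$ can be written $G_k=S(g,\xi)$, where $g$ is symmetric and $\sum_{j_r}g(i;j)=0$ for each $r$.

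The variable $Z_k$ is its own Hoeffding component of order $k$, so $\E[Z_kG]=\E[Z_kG_k]$. In this last expectation, two tuples only interact if they have the same set of entries. Using the self-adjointness of $P$ and then \eqref{eq:dual}, we get
$$\E[Z_kG]=\frac1{n^k}\sum_{i,j\in I_k}\bar\varphi_k(i;j)g(i;j)=\frac1{n^k}\sum_{i,j\in I_k}\varphi_k(i;j)\bar g(i;j)=\frac{(n)_k}{n^k}\,\E\big[F\,S(\bar g,\pi)\big],$$
and $F$ may be replaced by $F_k$ in the last term. The kernel $\bar g$ is canonical and equivalent to $g$. By \eqref{eq:key} and \eqref{eq:Bourgain},
$$\norm{S(\bar g,\pi)}_{p'}\leq C_0^k\norm{G_k}_{p'}\leq\left(\frac{Cp^*}{\log p^*}\right)^k.$$
We apply H\"older's inequality and take the supremum over $G$.

\subsection{Proof of Proposition \ref{prop:quantile}}

Write $v_\lambda=v_1v_2$, where $v_1$ is the product of the first $d_1$ bandwidths. We have $0\leq K_{ij}\leq1/v_1$, and $\E[K_{ij}^s\mid X_i]\leq Mv_1^{1-s}$ for $s\geq1$. In particular, $\E\norm K_F^2\leq Mn^2/v_1$.

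Given $X_i$, the row sum $\sum_jK_{ij}$ has independent terms. Its conditional mean is at most $Mn$, and its conditional fourth central moment is at most $3(Mn/v_1)^2+16Mn/v_1^3$. Let $r_K$ be the largest row sum of $K$. We sum the fourth moments over $i$ and use Markov's inequality. With probability at least $1-\beta/4$, we have both $\norm K_F\leq C(M,\beta)\,n/\sqrt{v_1}$ and
$$r_K\leq C(M,\beta)\big(n+n^{3/4}v_1^{-1/2}+n^{1/2}v_1^{-3/4}\big)=C(M,\beta)\frac{n\,\varepsilon_1}{\sqrt{v_1}},$$
where $\varepsilon_1=\sqrt{v_1}+n^{-1/4}+(n\sqrt{v_1})^{-1/2}$. The same holds for $L$, with $v_2$ and $\varepsilon_2$. No independence between $K$ and $L$ is needed, as we combine the two events by a union bound.

Since $n^{-2}\leq v_\lambda\leq v_1,v_2\leq1$, we have $\varepsilon_1\varepsilon_2\leq C\varepsilon_\lambda$. Moreover, $\norm K_{\op}\leq r_K$ and $\norm K_{2,\infty}^2\leq r_K/v_1$, and similarly for $L$. The bound of Corollary \ref{cor:HW} is therefore at most $C$ times
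$$\sqrt t\,\frac{\norm K_F\norm L_F}n+\frac{t\,r_Kr_L}n+\Big(\frac{t\,r_Kr_L}n\cdot\frac{t^2}{v_\lambda}\Big)^{1/2}+\frac{t^2}{v_\lambda}.$$
The third term is at most the sum of the second and the fourth, so the total is at most $C(M,\beta)\,n^2\,\Gamma_\lambda(t)$. It remains to divide by $n(n-3)\geq n^2/4$.

\subsection{Proof of Theorem \ref{th:oracle}}

Let $\lambda$ attain the minimum, and let $H_\lambda=\E\widehat H_\lambda(\id)$. Lemma 2 and Proposition 4 of \cite{ALMM} state that
$$H_\lambda=\big\langle\psi,\psi*(k_\lambda\otimes l_\lambda)\big\rangle,\qquad\Var\widehat H_\lambda(\id)\leq C(M,d)\Big(\frac{\norm{\psi*(k_\lambda\otimes l_\lambda)}_2^2}n+\frac1{n^2v_\lambda}\Big).$$
Convolution with $k_\lambda\otimes l_\lambda$ multiplies $\hat\psi(y)$ by $\exp(-\sum_l\lambda_l^2y_l^2/2)$, which lies in $[0,1]$. By Plancherel's theorem,
\begin{equation}\label{eq:signal}
\norm{\psi*(k_\lambda\otimes l_\lambda)}_2^2\leq H_\lambda\qquad\text{and}\qquad H_\lambda\geq e^{-d/2}\big(\norm\psi_2^2-b_\lambda(\psi)\big).
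\end{equation}
Chebyshev's inequality then shows that, with probability at least $1-\beta/4$,
\begin{equation}\label{eq:cheb}
\widehat H_\lambda(\id)\geq H_\lambda-C(M,d,\beta)\Big(\sqrt{\frac{H_\lambda}n}+\frac1{n\sqrt{v_\lambda}}\Big)\geq\frac{H_\lambda}2-\frac{C(M,d,\beta)}{n\sqrt{v_\lambda}}.
\end{equation}

Set $\alpha'=\alpha e^{-\omega_\lambda}$ and $t=\log(8/(\alpha'\beta))$. Then $t\geq2$ and $\Gamma_\lambda(t)\leq C(\beta)\Gamma_\lambda(2+\log(1/\alpha'))$. Choose the constant of the theorem large enough. By \eqref{eq:signal}, \eqref{eq:cheb} and Proposition \ref{prop:quantile}, with probability at least $1-3\beta/4$ the sample satisfies
$$\PP\Big(\widehat H_\lambda(\pi)\geq\widehat H_\lambda(\id)\ \Big|\ (X_i,Y_i)_{i\leq n}\Big)\leq\frac{\alpha'\beta}8.$$
If the test accepts, then the sum in \eqref{eq:test} exceeds $\alpha'(B+1)-1\geq\alpha'B/2$. For such a sample, Markov's inequality bounds the conditional probability of this event by $\beta/4$.

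\subsection{Proof of Corollary \ref{cor:rate}}

We first check that, for both kinds of balls,
\begin{equation}\label{eq:bias}
\int_{\lambda_l|y_l|>1}|\hat\psi(y)|^2\,\mathrm dy\leq4R^2\lambda_l^{2\delta_l}\qquad\text{for every }l.
\end{equation}
This is immediate for a Sobolev ball. For a Nikol'skii-Besov ball, Plancherel's theorem gives
$$\int|y_l|^{2s_l}\,\big(2-2\cos(xy_l)\big)\,|\hat\psi(y)|^2\,\mathrm dy\leq R^2|x|^{2(\delta_l-s_l)}.$$
Average this inequality over $x\in[0,2\lambda_l]$. The average of $2-2\cos(xy_l)$ is $2-\sin(2\lambda_ly_l)/(\lambda_ly_l)$, which is at least $1$ when $\lambda_l|y_l|>1$. Since $\delta_l-s_l\leq1$, we obtain \eqref{eq:bias}.

Let $\rho_n=(\sqrt{\log\log n}/n)^{2\eta/(1+4\eta)}$. Choose dyadic bandwidths with $\rho_n^{1/\delta_l}/2<\lambda_l\leq\rho_n^{1/\delta_l}$. By \eqref{eq:bias}, $b_\lambda(\psi)\leq4dR^2\rho_n^2$. Up to factors depending on $d$, the volume $v_\lambda$ equals $\rho_n^{1/\eta}$, and $n\sqrt{v_\lambda}$ equals $\sqrt{\log\log n}/\rho_n^2$.

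Hence $\lambda\in\W$ for $n\geq C(d,\delta)$, and both $\varepsilon_\lambda$ and $1/(n\sqrt{v_\lambda})$ decay polynomially in $n$. Since $\omega_\lambda\leq C(d,\delta)\log\log n$,
$$\Gamma_\lambda\big(2+\log(1/\alpha)+\omega_\lambda\big)\leq C(d,\delta,\alpha)\frac{\sqrt{\log\log n}}{n\sqrt{v_\lambda}}\leq C(d,\delta,\alpha)\,\rho_n^2.$$
Theorem \ref{th:oracle} gives the result.

\end{document}
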